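\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\dd{\displaystyle}
\newcommand\one{\mathbf 1}
\newcommand\zero{\mathbf 0}

\begin{document}

\title[Takeover, stalemate and extinction]{Strong competition with nonlocal diffusion\\ and free boundaries:\\ Takeover, stalemate and extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an invader can displace, or survive among, an established native species in the Lotka--Volterra model with nonlocal diffusion and free boundaries, in the case that both competition coefficients $h,k$ exceed $1$. This case is not covered by the classification of Du, Ni and Shi. There are two thresholds $k_-\le k_+$. A large invading population takes over if $k<k_-$. If $k_-\le k<k_+$, it survives forever and its range becomes the whole line, but it never displaces the native outside a bounded region. If $k\ge k_+$, every invader dies out. We prove that $k_-<k_+$ exactly when the standing fronts of the system are discontinuous, and that $k_-=k_+$ for all $h$ exactly when each species has a dispersal rate at least equal to its growth rate, whatever the kernels are. For a common kernel we compute the limits of $k_\pm/h$ as $h\to\infty$; they are algebraic and independent of the kernel. We also find the speed of a takeover, and show that an infinite first moment of the kernel need not accelerate the free boundaries. The same thresholds govern the problem without free boundaries in every dimension.
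\end{abstract}

\maketitle

\section{Introduction}

We study the competition model
\begin{equation}\label{P}
\begin{cases}
\dd u_t=d_1\int_{g(t)}^{h(t)}J_1(x-y)u(t,y)\,dy-d_1u+u(1-u-kv), & t>0,\ g(t)<x<h(t),\\[3mm]
\dd v_t=d_2\int_\R J_2(x-y)v(t,y)\,dy-d_2v+\gamma v(1-v-hu), & t>0,\ x\in\R,\\[2mm]
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\[1mm]
\dd h'(t)=\mu\int_{g(t)}^{h(t)}\Theta_1(h(t)-x)u(t,x)\,dx, & t>0,\\[3mm]
\dd g'(t)=-\mu\int_{g(t)}^{h(t)}\Theta_1(x-g(t))u(t,x)\,dx, & t>0,\\[3mm]
h(0)=-g(0)=h_0>0,\quad (u,v)(0,\cdot)=(u_0,v_0),
\end{cases}
\end{equation}
where $\Theta_i(x):=\int_x^\infty J_i(y)\,dy$. An invader $u$, living on $[g(t),h(t)]$, competes with a native species $v$. The constants $d_1,d_2,\gamma,\mu,h,k$ are positive; the letter $h$ without an argument or a subscript always denotes the competition coefficient. The data $u_0,v_0$ are bounded, continuous and nonnegative, and $\{u_0>0\}=(-h_0,h_0)$. Our standing assumption on the kernels is

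\smallskip
\noindent$(\mathbf J)$: \ $J_i$ is bounded, continuous, even and nonnegative, $J_i(0)>0$ and $\int_\R J_i=1$, for $i=1,2$.
\smallskip

\noindent The model combines the local competition model of \cite{DL} with the free boundary condition of \cite{CDLL}. It has a unique global solution \cite{CLW}, and $0\le u\le\max\{1,\|u_0\|_\infty\}$, $0\le v\le\max\{1,\|v_0\|_\infty\}$. Let $g_\infty,h_\infty$ be the limits of $g(t),h(t)$. Du, Ni and Shi related its dynamics to those of
\begin{equation}\label{ODE}
u'=u(1-u-kv),\qquad v'=\gamma v(1-v-hu).
\end{equation}

\noindent{\bf Theorem A} (\cite{DNS1,DNS2}){\bf.} {\it Let $v_0\not\equiv0$. If $h_\infty-g_\infty<\infty$, then $\int_\R u(t,x)\,dx\to0$. If $k>1>h$, or if $k<1$ and $h_\infty-g_\infty=\infty$, then $(u,v)$ converges locally uniformly to the equilibrium that attracts all positive solutions of \eqref{ODE}.}
\medskip

Apart from borderline values, this leaves the strong competition case
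\[
h>1,\qquad k>1,
\]
which we assume from now on. Both $(1,0)$ and $(0,1)$ are then stable for \eqref{ODE}, so the outcome must be decided by dispersal. Here \cite{DNS2} provides a critical value $\mu_*\in[0,\infty]$ for the unboundedness of the range. It does not tell whether $\mu_*$ is finite, or what the densities do when the range is unbounded.

Our answer is expressed through the \emph{fronts} of the system. These are the solutions of
\begin{equation}\label{TW}
\begin{cases}
cu'+d_1(J_1*u-u)+u(1-u-kv)=0,\\
cv'+d_2(J_2*v-v)+\gamma v(1-v-hu)=0,\\
(u,v)(-\infty)=(1,0),\quad (u,v)(\infty)=(0,1),
\end{cases}
\end{equation}
with $u$ nonincreasing and $v$ nondecreasing. A \emph{standing} front ($c=0$) may have jumps, and we take it to be left continuous.

With local diffusion, the front speed is strictly decreasing in $k$ and vanishes for a single value $k_*$ \cite{Kan}. Locating $k_*$ is a much studied problem. Girardin and Nadin \cite{GN} solved it in the limit of infinite competition. Recently the symmetric case was settled in \cite{Ken,MXZ}, and Ma, Xiao and Zhou \cite{MXZ} proved the sharp bounds $\sqrt h<k_*<h^2$.

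With nonlocal diffusion, fronts have been constructed for thin-tailed kernels by the theory of \cite{FZ}, and sufficient conditions for $c>0$ or $c<0$ are known \cite{ZZ,MYO,MMOY}. Much less is known about zero speed; for instance, the regularity of the profile in that case is left open in \cite{MMOY}. For the scalar bistable equation, Bates, Fife, Ren and Wang \cite{BFRW} showed that fronts can be discontinuous and pinned; see also \cite{Chen,AFSS}. Their criterion rests on a scalar energy identity that is not available for \eqref{TW}. Pinning also occurs for weakly coupled competition systems on a lattice \cite{GW}.

Our first result describes the set of parameters with zero speed.

\begin{theorem}\label{th1}
For all $h,k>1$ a front exists, and all fronts have the same speed $c_*=c_*(h,k)$. This speed is continuous, nonincreasing in $k$ and nondecreasing in $h$. For each $h$ there are numbers $1<k_-\le k_+<\infty$ such that
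\[
c_*>0\ \text{ for }k<k_-,\qquad c_*=0\ \text{ for }k_-\le k\le k_+,\qquad c_*<0\ \text{ for }k>k_+.
\]
If $k_-=k_+$, every standing front is continuous. If $k_-<k_+$, every standing front, for every $k\in[k_-,k_+]$, is discontinuous.
\end{theorem}

We return to \eqref{P} and suppose that the native is established, that is, $\inf_\R v_0>0$. We call the invader \emph{massive} if $u_0\ge A$ on $[-R,R]$, where $(A,\|v_0\|_\infty)$ lies in the basin of attraction of $(1,0)$ for \eqref{ODE}, and $R$ is large enough in terms of $A$, $\|u_0\|_\infty$, $\|v_0\|_\infty$, the coefficients and the kernels. The basin condition holds for all large $A$. Indeed, as $A\to\infty$, the solution of \eqref{ODE} has $\int_0^1u\,dt\to\infty$, so $v(1)\to0$ while $u(1)$ stays away from $0$. We say that the invader \emph{takes over} if $(u,v)\to(1,0)$ locally uniformly in $\R$.

\begin{theorem}\label{th2}
Suppose that $\inf_\R v_0>0$. For every $\mu>0$ the following hold.
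\begin{itemize}
\item[(i)] {\rm(Takeover)} If $k<k_-$, every massive invader takes over.
\item[(ii)] {\rm(Stalemate)} If $k_-\le k<k_+$, every invader is confined:
\begin{equation}\label{confined}
\lim_{R\to\infty}\ \sup_{t\ge R,\ |x|\ge R}\big(u+|1-v|\big)=0.
\end{equation}
Moreover, $\int_\R u\,dx$ is bounded and $h(t)-g(t)=o(t)$. Nevertheless, given $\epsilon,L>0$, every sufficiently massive invader has $(g_\infty,h_\infty)=\R$, and $u\ge1-\epsilon$, $v\le\epsilon$ on $[-L,L]$ for all large $t$.
\item[(iii)] {\rm(Extinction)} If $k\ge k_+$, then for every invader $h_\infty-g_\infty<\infty$, and $(u,v)\to(0,1)$ uniformly in $\R$.
\end{itemize}
\end{theorem}

Thus an unbounded range is possible exactly when $k<k_+$, and a takeover exactly when $k<k_-$. Between the thresholds, competitive exclusion fails although the habitat is homogeneous. The next theorem shows that the existence of this gap is decided by the ratios of dispersal rate to growth rate,
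\[
a:=d_1,\qquad b:=d_2/\gamma .
\]

\begin{theorem}\label{th3}
We have $k_-=k_+$ for every $h>1$ if and only if $a\ge1$ and $b\ge1$. Moreover:
\begin{itemize}
\item[(i)] If $a<1$, then $k_-<k_+$ whenever $h>64(1+b)/(1-a)^3$. If $b<1$, then $k_-<k_+$ for all large $h$.
\item[(ii)] We have $k_-<k<k_+$ whenever
\[
h(1-a/2)-1>\sqrt{2bhk}\quad\text{and}\quad k(1-b/2)-1>\sqrt{2ahk}.
\]
In particular, any given $h,k>1$ produce a stalemate when $a$ and $b$ are small.
\item[(iii)] We always have $k_-\le h^2$ and $k_+\ge\sqrt h$.
\end{itemize}
\end{theorem}

For intense competition both thresholds can be computed. Put $\alpha:=(1-a)^+$, $\beta:=(1-b)^+$ and
\[
G_b(z):=1+3(1-b)z^2-4z^3,\qquad z_\kappa:=\tfrac12\Big(1-b+\sqrt{(1-b)^2+\alpha^2/\kappa}\Big).
\]
We will see that
\begin{equation}\label{kappa}
b\,\kappa^2G_b(z_\kappa)=a\,(1+\alpha^3/4)
\end{equation}
has a unique positive root $\kappa=\mathcal K(a,b)$.

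\begin{theorem}\label{th4}
If $J_1=J_2$, then
\[
\lim_{h\to\infty}\frac{k_-}{h}=\frac1{\mathcal K(b,a)},\qquad \lim_{h\to\infty}\frac{k_+}{h}=\mathcal K(a,b).
\]
Both limits equal $\sqrt{a/b}$ if $a,b\ge1$. Otherwise $\sqrt{a/b}$ lies strictly between them. If instead $\Theta_1\ge\Theta_2$ on $(0,\infty)$, the same two numbers are lower bounds for the corresponding lower limits.
\end{theorem}

The value $\sqrt{a/b}$ is the one found for local diffusion in \cite{GN}. The last assertion says that, in this limit, dispersing farther than the native never harms the invader.

Finally we determine the rates of propagation. A \emph{semi-wave} with speed $c>0$ is defined like a front, except that $u$ is continuous and vanishes on $[0,\infty)$, and its equation is imposed only on $(-\infty,0)$. When $k<k_-$, we will show that there is exactly one semi-wave $(u^c,v^c)$ for each $c\in(0,c_*)$. If $\int_0^\infty xJ_1(x)\,dx<\infty$, then
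\begin{equation}\label{cmu}
c=\mu\int_{-\infty}^0u^c(x)\Theta_1(-x)\,dx
\end{equation}
has exactly one root $c_\mu\in(0,c_*)$. If this moment is infinite, we set $c_\mu:=c_*$.

\begin{theorem}\label{th5}
Suppose that $\inf_\R v_0>0$ and the invader takes over. Then for every small $\epsilon>0$, $(u,v)\to(1,0)$ uniformly for $|x|\le(c_\mu-\epsilon)t$, and $(u,v)\to(0,1)$ uniformly for $|x|\ge(c_\mu+\epsilon)t$. The following hold for $h(t)$, and likewise for $-g(t)$.
\begin{itemize}
\item[(i)] If $\int_0^\infty xJ_1\,dx<\infty$, then $h(t)/t\to c_\mu$.
\item[(ii)] If $\int_0^\infty xJ_1\,dx=\infty$ and $x\Theta_1(x)\to\lambda\in[0,\infty]$ as $x\to\infty$, then $h(t)/t\to s$. Here $s=c_*$ if $\lambda=0$, $s=\infty$ if $\lambda=\infty$, and otherwise $s$ is the unique root in $(c_*,\infty)$ of
\[
s=\mu\lambda\ln\frac{s+c_*}{s-c_*}.
\]
\item[(iii)] If $J_1(x)\asymp|x|^{-\nu}$ at infinity with $1<\nu<2$, then $h(t)\asymp t^{2/\nu}$.
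\end{itemize}
For the kernels in {\rm(iii)}, a massive invader in the stalemate case has $h(t)\asymp t^{1/\nu}$.
\end{theorem}

In contrast, for the Fisher--KPP equation an infinite first moment always accelerates the free boundaries \cite{DLZ}, and the rate for the kernels in (iii) is $t^{1/(\nu-1)}$ \cite{DN}.

\begin{corollary}\label{cor}
Consider the system without free boundaries in $\R^N$, with radial probability densities as kernels, whose one-dimensional marginals are $J_1$ and $J_2$. Let $u_0$ have compact support and $\inf v_0>0$. If $k<k_-$, massive invaders take over with radial speed $c_*$. If $k_-\le k<k_+$, then \eqref{confined} always holds and massive invaders persist. If $k\ge k_+$, then $(u,v)\to(0,1)$ uniformly.
\end{corollary}

We do not decide the fate of invaders that are not massive when $k<k_+$, and we do not claim uniqueness of discontinuous standing fronts.

The proofs replace the missing energy by lower solutions that survive changes of the parameters. A jump in a standing front always produces such a lower solution, or a corresponding upper solution. At $k=k_+$, any surviving remnant of the invader would produce one too, which explains why extinction includes this endpoint. We also use the perturbation technique of Fife and McLeod \cite{FM}, in the nonlocal form of \cite{Chen}, and the sliding method \cite{BN}. A link between pinning and discontinuous profiles is familiar for scalar equations \cite{BFRW,HPS}.

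Section 2 proves Theorem \ref{th1}, and Section 3 proves Theorem \ref{th2}. Theorems \ref{th3} and \ref{th4} are proved in Section 4, and the remaining results in Section 5. Two comparison lemmas are collected in the appendix.

\section{Proof of Theorem \ref{th1}}

\subsection{Notation}
In the variables $W=(W_1,W_2)=(u,1-v)$ the reaction terms are
\[
F_1(W)=W_1(1-k-W_1+kW_2),\qquad F_2(W)=\gamma(1-W_2)(hW_1-W_2).
\]
They are cooperative on $\mathcal P:=\{W_1\ge0,\ W_2\le1\}$. Inequalities, maxima and positive parts are componentwise, and $\ll$ means strict inequality in both components. In $Q:=[0,1]^2$ the zeros of $F$ are $\zero=(0,0)$, $\one=(1,1)$, and two \emph{unstable} ones, namely $(0,1)$ and an interior point $E_*$.

Exchanging the species, reversing $x$ and rescaling time by $\gamma$ gives a system of the same form, with $(a,J_1,k)$ and $(b,J_2,h)$ interchanged. This reverses the order and the sign of speeds. We refer to it as \emph{duality}.

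For a large constant $\Lambda$, define
\begin{gather*}
N_c[W]_i:=cW_i'+d_i(J_i*W_i-W_i)+F_i(W),\qquad H[W]:=\Lambda W+N_0[W],\\
(A_cf)(x):=\frac1\Lambda\int_0^\infty e^{-s}f(x+cs/\Lambda)\,ds,\qquad T_cW:=A_cH[W].
\end{gather*}
All functions are Borel. When $c\ne0$, inequalities for $N_c[W]$ refer to Lipschitz $W$ and hold almost everywhere. When $c=0$ they hold everywhere, unless stated otherwise. We have
\begin{equation}\label{TN}
T_cW-W=A_cN_c[W],\qquad N_c[T_cW]=H[T_cW]-H[W],
\end{equation}
and the second identity needs no regularity of $W$. If $W\le\tilde W$ take values in $Q$ and $D=\tilde W-W$, then, $\Lambda$ being large,
\begin{equation}\label{Hmon}
\begin{aligned}
H[\tilde W]_1-H[W]_1&\ge D_1+d_1J_1*D_1+kW_1D_2,\\
H[\tilde W]_2-H[W]_2&\ge D_2+d_2J_2*D_2+\gamma h(1-W_2)D_1 .
\end{aligned}
\end{equation}
So $T_c$ preserves the order. The fronts are its nonincreasing fixed points with
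\begin{equation}\label{ends}
W(-\infty)=\one,\qquad W(\infty)=\zero .
\end{equation}

The kernel $J_i^c:=d_iA_cJ_i$ is continuous and positive at $0$. Its convolution powers are therefore eventually positive on any given compact set. Applying \eqref{Hmon} to a front and its translates gives $-dW_i\ge J_i^c*(-dW_i)$ as measures. By iteration, for each $M$ there is $m>0$ with
\begin{equation}\label{slope}
-dW_i\ge m\,dx\quad\text{on }[-M,M],\quad i=1,2 .
\end{equation}
In particular every front satisfies $\zero\ll W\ll\one$.

We will use the ramp $\rho(x):=\min\{1,(-x/L)^+\}$. With $\epsilon_L:=\max_i\int J_i(y)\min\{1,|y|/L\}\,dy$, which tends to $0$ as $L\to\infty$,
\begin{equation}\label{ramp}
|J_i*\rho-\rho|\le\epsilon_L\ \text{ in }\R,\qquad J_i*\rho\ge\rho\ \text{ where }\rho\le1/2 .
\end{equation}
The latter holds because $\rho(x+y)+\rho(x-y)\ge2\rho(x)$ for all $y$ when $\rho(x)\le1/2$.

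\subsection{Barriers}
A \emph{$c$-barrier} is a function $\Psi:\R\to[0,\theta]^2$, for some $\theta<1$, with the following properties:
\begin{itemize}
\item $\Psi=\zero$ for large $x$, the limit $\Psi(-\infty)\gg\zero$ exists, and $\Psi$ is Lipschitz if $c\ne0$;
\item $N_c[\Psi]_i$ has a positive lower bound on $\{\Psi_i>0\}$, for $i=1,2$.
\end{itemize}
On $\{\Psi_i=0\}$ we automatically have $N_c[\Psi]_i\ge0$. A barrier remains a barrier under small changes of $(h,k)$. A Lipschitz barrier also survives small changes of $c$.

\begin{lemma}\label{l:speed}
If a $c$-barrier exists, every front has speed at least $c$.
\end{lemma}

\begin{proof}
Let $W$ be a front with speed $\tilde c$, and translate $\Psi$ so that $\Psi\le W$. Lemma \ref{A1} gives $\Psi(x)\le W(x+(c-\tilde c)t)$ for all $t>0$. This is impossible if $c>\tilde c$.
\end{proof}

Fix a smooth $p:\R\to[1,\infty)^2$ with $p=(2k,1)$ for $x\le-1$ and $p=(1,2h)$ for $x\ge1$. Let $\chi_M$ be the indicator function of $[-M,M]$.

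\begin{lemma}\label{l:pert}
Let $c\in\R$ and let $W:\R\to Q$ satisfy \eqref{ends}. There are $\sigma,K,\delta_0>0$ and $M\ge1$ such that, whenever $\|Y-W\|_\infty\le\delta_0$ and $0<\delta\le\delta_0$,
\[
\pm\big(N_c[Y\mp\delta p]-N_c[Y]\big)\ge\delta\,(\sigma p-K\chi_M\one).
\]
\end{lemma}

\begin{proof}
The $i$th component of the left side, divided by $\delta$, is
\[
-cp_i'-d_i(J_i*p_i-p_i)-(DF(W)p)_i+O(\delta_0).
\]
The first two terms vanish at $\pm\infty$. Also $-DF(\one)p(-\infty)=(k,\gamma(h-1))$ and $-DF(\zero)p(\infty)=(k-1,\gamma h)$ are both $\gg\zero$.
\end{proof}

\begin{lemma}\label{l:strict}
Let $W:\R\to(0,1)^2$ satisfy \eqref{ends}. Suppose that $N_c[W]\ge\zero$, and that $N_c[W]$ is nonzero on a set of positive measure. Then there are $c$-barriers with $\Psi(-\infty)$ arbitrarily close to $\one$. If $W$ is continuous, they can be chosen Lipschitz.
\end{lemma}

\begin{proof}
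Take the constants of Lemma \ref{l:pert}. For $\theta\in(0,1)$ let
\[
W^0=W,\qquad W^{n+1}=(1-\theta)W^n+\theta T_cW^n,\qquad R^n=N_c[W^n].
\]
Each $W^n$ takes values in $Q$ and satisfies \eqref{ends}. By \eqref{TN},
\[
W^{n+1}-W^n=\theta A_cR^n,\qquad R^{n+1}=(1-\theta)R^n+H[W^{n+1}]-H[W^n].
\]
Hence \eqref{Hmon} gives $R^n\ge\zero$ and $R_i^{n+1}\ge\theta J_i^c*R_i^n$. The coupling terms in \eqref{Hmon} show that $R^1_i\ge\theta r_i$ for both $i$, where $r_i\ge0$ is independent of $\theta$ and is not zero almost everywhere. So there is $n$, independent of $\theta$, for which both components of $R^n$ have a positive lower bound on $[-M,M]$.

Choose $\theta\le\delta_0/n$, so that $\|W^n-W\|_\infty\le\delta_0$. For all small $\delta$, Lemma \ref{l:pert} gives $N_c[W^n-\delta p]\ge\delta\sigma\one$ in $\R$. Passing to $\Psi=(W^n-\delta p)^+$ does not decrease the $i$th component of $N_c$ on $\{\Psi_i>0\}$. So $\Psi$ is a $c$-barrier.

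If $c=0$ and $W$ is continuous, then $W^n-\delta p$ is uniformly continuous. As $N_0$ is continuous in the supremum norm, we may mollify before taking the positive part.
\end{proof}

\begin{lemma}\label{l:unst}
Let $E$ be an unstable zero of $F$. Let $W:\R\to Q$ be nonincreasing, with $W(\infty)=E$ and $W(x)\ne E$ for all $x<x_0$. Then $N_0[W]\le\zero$ cannot hold almost everywhere in $(x_0,\infty)$. In particular, if $N_c[W]=\zero$ there, then $c>0$.
\end{lemma}

\begin{proof}
Suppose that it holds, and put $Z=W-E\ge\zero$. Some component $Z_i$ is positive on $(-\infty,x_0)$. It is then positive in $\R$, since otherwise $N_0[W]_i\ge d_iJ_i*Z_i>0$ just to the right of $\sup\{Z_i>0\}$.

If $E=(0,1)$, then $Z_2\equiv0$, and we set $\ell=(1,0)$. If $E=E_*$, the matrix $DF(E)$ has positive off-diagonal entries and negative determinant, and we let $\ell\gg\zero$ be a left eigenvector for its positive eigenvalue. In both cases there is $\sigma>0$ with $\ell\cdot F(W)\ge\sigma\,\ell\cdot Z>0$ for large $x$.

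Let $\varphi(x)=(1-|x|/L)^+$; such test functions are used in \cite{DN}. If $|x|\ge R$, then $\varphi$ is convex on $[x-R,x+R]$. If $|x|<R$, then $\varphi\ge1-2R/L$ there. Thus $J_i*\varphi\ge(1-2R/L)(\int_{-R}^RJ_i)\varphi$. Choose $R$ and $L$ so that $d_i(J_i*\varphi-\varphi)\ge-\sigma\varphi/2$, and translate $\varphi$ far to the right. Since $J_i$ is even,
\[
0\ge\int\varphi\,\ell\cdot N_0[W]\,dx\ge\frac\sigma2\int\varphi\,\ell\cdot Z\,dx>0,
\]
a contradiction.
\end{proof}

By duality, an unstable limit at $-\infty$ forces $c<0$.

With $f_a(s):=s(a-1+s)$, the equations of a standing front read
\begin{equation}\label{stand}
aJ_1*u=f_a(u)+kuv,\qquad bJ_2*v=f_b(v)+huv .
\end{equation}
Their left sides are continuous, even if the front is not.

\begin{lemma}\label{l:frozen}
Let $(u,v)$ be a standing front. Suppose that $x_0\in\R$ and $(\hat u,\hat v)\in(0,1)^2$ satisfy $\hat u>u(x_0+)$, $\hat v<v(x_0+)$ and
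\[
aJ_1*u(x_0)>f_a(\hat u)+k\hat u\hat v,\qquad bJ_2*v(x_0)<f_b(\hat v)+h\hat u\hat v .
\]
Then a $0$-barrier exists.
\end{lemma}

\begin{proof}
Raise $W=(u,1-v)$ to the value $(\hat u,1-\hat v)$ on a short interval $(x_0,x_0+s)$. Outside this interval $N_0$ does not decrease. Inside it, $N_0\gg\zero$ by the continuity of the convolutions. Now apply Lemma \ref{l:strict}.
\end{proof}

\subsection{Completion of the proof}\

{\bf Step 1.} Existence of a front.

Fix $\theta>0$ so small that the coordinate sums of both unstable zeros lie in $(\theta,2-\theta)$. For small $\delta$, the point $Z=\one-\delta(2k,1)$ has $F(Z)\gg\zero$ and coordinate sum above $2-\theta$. By \eqref{ramp}, $\Psi=\rho Z$ is a $(-C)$-barrier if $L$, and then $C$, are large. By \eqref{TN}, $T_{-C}\Psi-\Psi$ is nonnegative and has a positive lower bound on $(-\infty,1]$. Hence
\begin{equation}\label{advance}
T_{-C}\Psi\ge\Psi(\cdot-\eta)\quad\text{for some }\eta>0 .
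\end{equation}
We take $C$ large enough for the dual statement too.

Let $\mathcal M_n$ be the set of nonincreasing $Q$-valued functions that equal $\one$ on $(-\infty,-n)$ and $\zero$ on $(n,\infty)$. It is convex and compact in $L^1(-n,n)$. Put $\omega(W)=\int_0^1(W_1+W_2)\,dx$. Map $(W,c)\in\mathcal M_n\times[-C,C]$ to the pair formed by $T_cW|_{[-n,n]}$ and the point of $[-C,C]$ nearest to $c+\omega(W)-\theta$. This map is continuous, so Schauder's theorem gives a fixed point $(W^n,c_n)$.

If $c_n=-C$, then $\omega(W^n)\le\theta$. On the other hand, starting from $W^n\ge\Psi(\cdot+n)$ and using \eqref{advance} repeatedly, we obtain $W^n\ge\Psi(\cdot-n)$. For large $n$ this is a contradiction. By duality $c_n\neq C$, and so $\omega(W^n)=\theta$.

By Helly's theorem, a subsequence converges to a pair $(W,c)$ with $N_c[W]=\zero$ almost everywhere and $\omega(W)=\theta$. The limits $W(\pm\infty)$ are zeros of $F$. Thus $W(\infty)=\zero$ and $E:=W(-\infty)\ne\zero$.

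Suppose that $E$ is unstable. Then $c<0$ by the dual of Lemma \ref{l:unst}. Choose $x_n\in[-n-1,0]$ with $\omega(W^n(\cdot+x_n))=2-\theta$. Since $W\le E$, we have $x_n\to-\infty$. Along a subsequence, $W^n(\cdot+x_n)\to\tilde W\ge E$ and $\max\{0,-n-x_n\}\to x_0\in[0,1]$. Then $N_c[\tilde W]=\zero$ on $(x_0,\infty)$. The coordinate sum of $\tilde W$ is at least $2-\theta$ on $(-\infty,x_0)$, and at most $2-\theta$ on $(1,\infty)$. So $\tilde W(\infty)$ is unstable, and Lemma \ref{l:unst} gives $c>0$, a contradiction. Hence $E=\one$, and the left continuous version of $W$ is a front.

\smallskip
{\bf Step 2.} Uniqueness, continuity and monotonicity of the speed.

Let $W$ be a front with speed $\tilde c$, and let $c<\tilde c$. By \eqref{Hmon} and \eqref{slope}, $H[W]$ is strictly decreasing, so $T_cW\gg T_{\tilde c}W=W$. By \eqref{TN}, Lemma \ref{l:strict} applies to $T_cW$. Thus a $c$-barrier exists for every $c<\tilde c$, and Lemma \ref{l:speed} shows that the speed is unique. Since barriers persist under small changes of $(h,k)$, the speed $c_*$ is lower semicontinuous. By duality it is continuous.

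If $k$ is decreased or $h$ is increased, the old front satisfies the hypotheses of Lemma \ref{l:strict} with the old speed. This proves the monotonicity.

\smallskip
{\bf Step 3.} We show that $c_*>0$ for $k$ near $1$, and that for some $C_0$ independent of $h$ and $k$,
\begin{equation}\label{cone}
c_*<0\ \text{ if }k>C_0h,\qquad c_*>0\ \text{ if }h>C_0k .
\end{equation}

Let $\tau=(1+h)/2$ and $\Psi=(\rho/(2\tau),\rho/2)$. For $k=1$,
\[
F_1(\Psi)=(\tau-1)\Psi_1^2,\qquad F_2(\Psi)\ge\gamma(h-\tau)\Psi_1/2 .
\]
By \eqref{ramp} and $J_i*\rho(0)>0$, both components of $N_0[\Psi]$ have a positive lower bound on $(-\infty,0]$ when $L$ is large. So $\Psi$ is a $c$-barrier for small positive $c$ and $k-1$.

Next suppose that $c_*\ge0$ along a sequence with $h/k\to0$. The fronts satisfy $N_0[W]\ge\zero$, that is,
\[
aJ_1*u\ge f_a(u)+kuv,\qquad bJ_2*v\le f_b(v)+huv .
\]
The first inequality gives $kuv\le a+1$, so $huv\to0$ uniformly. Translate so that $v$ passes the level $1/2$ at $x=0$. A limit $v$ satisfies $b(J_2*v-v)+v(1-v)\le0$, and hence $v(-\infty)=0$. Then $(v(-x),1)$ contradicts Lemma \ref{l:unst} for the dual system. This and duality prove \eqref{cone}. The existence of $k_\pm$ now follows from Step 2.

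\smallskip
{\bf Step 4.} Pinning is equivalent to discontinuity.

Suppose that a continuous standing front exists for $k=k_0$. For $k<k_0$, Lemma \ref{l:strict} turns it into a Lipschitz $0$-barrier. This is also a $c$-barrier for small $c>0$, so $c_*>0$. By duality $c_*<0$ for $k>k_0$. Thus $k_-=k_+$.

Now let a standing front jump at $x_0$, with left limit $(u_1,v_1)$ and right limit $(u_2,v_2)$. Both limits solve
\begin{equation}\label{jump}
f_a(u)+kuv=P_1,\qquad f_b(v)+huv=P_2,
\end{equation}
where $P_1=aJ_1*u(x_0)>0$ and $P_2=bJ_2*v(x_0)>0$. The second equation says that
\[
u=\Upsilon(v):=(P_2/v+1-b-v)/h,
\]
and $\Upsilon$ is strictly decreasing. So $u_1>u_2$ and $v_1<v_2$. The rational function
\[
\Delta(v):=P_1-f_a(\Upsilon(v))-kv\Upsilon(v)
\]
tends to $-\infty$ as $v\downarrow0$. Hence $\Delta(\hat v)\ne0$ for some $\hat v\in(v_1,v_2)$.

If $\Delta(\hat v)>0$, Lemma \ref{l:frozen} applies with $\hat u$ slightly larger than $\Upsilon(\hat v)$. Then $c_*\ge0$ for all nearby parameters, so $k<k_+$. If $\Delta(\hat v)<0$, the dual lemma applies with $\hat u$ slightly smaller than $\Upsilon(\hat v)$, and $k>k_-$. In either case $k_-<k_+$. The proof of Theorem \ref{th1} is complete. \hfill$\Box$

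\section{Proof of Theorem \ref{th2}}

Let $(u,v,g,h)$ solve \eqref{P}, and put $U=(u,1-v)$. Then $U$ is bounded, Lipschitz in $t$, and takes values in $\mathcal P$. It satisfies $U_t\le N_0[U]$, with equality except for the first component outside $(g(t),h(t))$. Comparison with the logistic equation gives
\begin{equation}\label{logistic}
\sup_\R u(t,\cdot)\le1+o(1),\qquad\sup_\R v(t,\cdot)\le1+o(1)\qquad(t\to\infty).
\end{equation}

The solution of $Z'=F(Z)$ with $Z(0)=(0,1-\inf v_0)$ tends to $\zero$. By Lemma \ref{A2}, for each $\delta>0$ there is therefore $t_0$ such that $U(t_0,x)\le\delta\one$ for large $|x|$, and $U(t_0,\cdot)\le(1+\delta/2)\one$ in $\R$. So for any $W:\R\to Q$ with $W(-\infty)=\one$,
\begin{equation}\label{start}
U(t_0,x)\le(W+\delta p)(\pm x-L)\quad\text{in }\R,\ \text{ for all large }L .
\end{equation}

\begin{lemma}\label{l:lower}
Let $c\ge0$, and let $\Psi$ be a $c$-barrier with $\Psi_1=0$ on $[0,\infty)$. If $c>0$, assume also that
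\begin{equation}\label{flux}
\mu\int_{-\infty}^0\Psi_1(x)\Theta_1(-x)\,dx>c .
\end{equation}
Fix $\epsilon_0>0$ small and $L$ large. If the invader is massive, or takes over, then for some $t_0$,
\[
U(t,x)\ge\underline U(t,x):=\Psi(|x|-\ell(t))-(0,\epsilon_0)\quad\text{for }t\ge t_0,\ x\in\R,
\]
where $\ell(t)=L+c(t-t_0)$. If moreover $c>0$ and $\Psi(-\infty)$ is close to $\one$, then $U\to\one$ uniformly for $|x|\le c't$, for each $c'<c$.
\end{lemma}

\begin{proof}
For $\ell\ge L$,
\[
\big|J_i*[\Psi_i(|\cdot|-\ell)](x)-(J_i*\Psi_i)(|x|-\ell)\big|\le\operatorname*{osc}_{(-\infty,-L/2]}\Psi_i+\Theta_i(L/2).
\]
This error is small, and the shift by $\epsilon_0$ costs $O(\epsilon_0)$. So $\partial_t\underline U_i\le N_0[\underline U]_i$ where $\Psi_i>0$. Where $\Psi_i=0$ the same holds, because $F_i(\underline U)\ge0$ there.

The function $\Psi(|x|-L)$ has compact support and stays away from $1$ in each component. In view of \eqref{logistic}, there is $t_0$ with $U(t_0,\cdot)\ge\underline U(t_0,\cdot)$ and $[-L,L]\subset(g(t_0),h(t_0))$. This is immediate for a takeover, and follows from Lemma \ref{A2} for a massive invader.

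By Lemma \ref{A1}, $U\ge\underline U$ as long as $[-\ell(t),\ell(t)]\subset(g(t),h(t))$. If $c=0$, this inclusion is permanent. Let $c>0$, and suppose that it first fails at time $t$, say with $h(t)=\ell(t)$. Then $h'(t)\le c$. But for large $L$, \eqref{flux} gives
\[
h'(t)\ge\mu\int_{-L}^0\Psi_1(x)\Theta_1(-x)\,dx>c,
\]
a contradiction.

Finally, if $\Psi(-\infty)$ is close to $\one$, then for large $t$ and $|x|\le(c+c')t/2$, $U$ lies above a fixed point in the basin of $\one$. Lemma \ref{A2} and \eqref{logistic} give the last assertion.
\end{proof}

Put
\[
\Omega(R):=\int_\R J_1(y)\min\{1,y^2/R^2\}\,dy=\frac4{R^2}\int_0^Ry\,\Theta_1(y)\,dy .
\]
Then $\Theta_1(R)\le\Omega(R)\to0$ as $R\to\infty$.

\begin{lemma}\label{l:mass}
Let $r(t)\ge1$ be nondecreasing and $\eta>0$. Suppose that $[g(t_1),h(t_1)]\subset[-r(t_1),r(t_1)]$, and that $kv\ge1+\eta$ for $t\ge t_1$, $|x|\ge r(t)$. Then for $t\ge t_1$ and $R>0$,
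\[
\int_\R u\,dx\le Cr(t),\qquad\int_{|x|\ge r(t)+R}u\,dx\le Cr(t)\Omega(R).
\]
Moreover, $h'(t)\le Cr(t)\Omega(h(t)/3)$ whenever $h(t)\ge3r(t)$, and likewise for $-g(t)$.
\end{lemma}

\begin{proof}
We have $u_t\le d_1(J_1*u-u)+u(1-kv)$ in $\R$. Hence $\frac d{dt}\int u\le Cr(t)-\eta\int u$, which gives the first bound.

Fix $t$, and let $\zeta(x)=\zeta_0((|x|-r(t))/R)$, where $\zeta_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Since $J_1$ is even, $|J_1*\zeta-\zeta|\le C\Omega(R)$. For $s\in[t_1,t]$ we obtain
\[
\frac d{ds}\int\zeta u\,dx\le Cr(t)\Omega(R)-\eta\int\zeta u\,dx .
\]
The integral vanishes at $s=t_1$, so the second bound follows. For the last one, take $R=h(t)/3$ and split the integral defining $h'(t)$ at $x=2R$.
\end{proof}

{\bf Step 1.} Takeover for $k<k_-$.

The front is continuous and satisfies $N_0[W]=-c_*W'\gg\zero$. Lemma \ref{l:strict} gives a Lipschitz $0$-barrier with $\Psi(-\infty)$ close to $\one$. Translate it so that $\sup\{\Psi_1>0\}=0$. The left side of \eqref{flux} is then positive. So Lemma \ref{l:lower} applies with a small $c>0$, and (i) follows.

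\smallskip
{\bf Step 2.} Persistence for $k<k_+$.

A standing front for $k_+$ satisfies $N_0[W]=((k_+-k)W_1(1-W_2),0)$. So there are $0$-barriers with $\Psi(-\infty)$ arbitrarily close to $\one$. Lemma \ref{l:lower} with $c=0$ gives the bounds for $u$ and $v$ on $[-L,L]$ stated in (ii).

Choose $r_0$ with $J_1>0$ on $[-2r_0,2r_0]$. Call an interval of positive length \emph{occupied} if $u$ has a positive lower bound on it, uniformly for large $t$. At points of the range within distance $r_0$ of an occupied interval, $u_t\ge c_0-Cu$ for some $c_0>0$ and all large $t$. Hence every compact subinterval of $(g_\infty,h_\infty)$ is occupied. If $h_\infty$ were finite, an occupied interval within distance $r_0$ of $h_\infty$ would give $\liminf h'(t)>0$, which is absurd. Thus $h_\infty=\infty$, and similarly $g_\infty=-\infty$.

\smallskip
{\bf Step 3.} Confinement for $k\ge k_-$.

In this step and the next, $N_0$, $H$ and $p$ refer to the coefficient $\min\{k,k_+\}$, and $W$ is a standing front for it. We still have $U_t\le N_0[U]$. Take $\sigma,K,M,\delta_0$ from Lemma \ref{l:pert} and $m$ from \eqref{slope}. Fix $\delta\le\delta_0$ with $\delta|p'|\le m/2$. With $t_0,L$ from \eqref{start}, set
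\[
\eta(t)=\delta e^{-\sigma(t-t_0)},\qquad\xi(t)=L+\frac{2K}m\int_{t_0}^t\eta\,ds,\qquad\overline U(t,x)=(W+\eta(t)p)(x-\xi(t)).
\]
The function $t\mapsto W(x-\xi(t))$ is nondecreasing, so its jumps are allowed in Lemma \ref{A1}. With all profiles evaluated at $x-\xi(t)$, for almost every $t$,
\[
\overline U_t\ge\tfrac m2\,\xi'\chi_M\one-\sigma\eta p=\eta\,(K\chi_M\one-\sigma p)\ge N_0[\overline U].
\]
Hence $U\le\overline U$. Reflecting in $x$, we obtain
\begin{equation}\label{trap}
U(t,x)\le W(|x|-\xi(\infty))+Ce^{-\sigma t}\one .
\end{equation}
Together with \eqref{logistic}, this proves \eqref{confined}. Lemma \ref{l:mass} now applies with $r$ constant. It shows that $\int u\,dx$ is bounded and $h(t)-g(t)=o(t)$. This finishes the proof of (ii).

\smallskip
{\bf Step 4.} Extinction for $k\ge k_+$.

Define $S(x):=\limsup_{t\to\infty,\,y\to x}U(t,y)$ componentwise. Since $W$ is upper semicontinuous, \eqref{logistic} and \eqref{trap} give
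\[
\zero\le S(x)\le W(|x|-\xi(\infty))\ll\one .
\]
Enlarge $\Lambda$ so that $H$ preserves the order on a rectangle in $\mathcal P$ containing the values of $U$. Then
\begin{equation}\label{duhamel}
U(t,y)\le e^{-\Lambda t}U(0,y)+\int_0^te^{-\Lambda s}H[U(t-s,\cdot)](y)\,ds .
\end{equation}
Fatou's lemma yields $S\le H[S]/\Lambda$, that is, $N_0[S]\ge\zero$ everywhere.

We claim that $S\equiv\zero$. Suppose that $S(x_0)\neq\zero$. If $S\ne\zero$ on a set of positive measure, put $\hat S=S$. Otherwise $J_i*S_i\equiv0$, and we put $\hat S=S(x_0)\chi_1$. In both cases $N_0[\hat S]\ge\zero$, $\hat S\ll\one$, $\hat S(\pm\infty)=\zero$, and $\hat S\neq\zero$ on a set of positive measure. For large $s$, let
\[
Y:=\max\{\hat S,W(\cdot+s)\},\qquad D:=Y-W(\cdot+s).
\]
Then $Y$ takes values in $(0,1)^2$, satisfies \eqref{ends}, and $N_0[Y]\ge\zero$. Some $D_i$ is positive on a set of positive measure, while $D=\zero$ near $-\infty$.

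If $N_0[Y]=\zero$ almost everywhere, then \eqref{Hmon} gives $D_i\ge J_i^0*D_i$ almost everywhere. Iterating, we get $D_i>0$ almost everywhere, which is false. So Lemma \ref{l:strict} applies to $Y$, and there is a $0$-barrier for $k_+$. But then $c_*\ge0$ for some coefficient larger than $k_+$, a contradiction. The claim is proved.

The claim, \eqref{logistic} and \eqref{trap} show that $U\to\zero$ uniformly in $\R$. For large $t$ we then have $kv\ge1+\eta$ in $\R$ with a constant $\eta>0$, so $\int u\,dx$ decays exponentially. Since $h'(t)-g'(t)\le\mu\int u\,dx$, we conclude that $h_\infty-g_\infty<\infty$. \hfill$\Box$

\section{Proof of Theorems \ref{th3} and \ref{th4}}

{\bf Proof of Theorem \ref{th3}.} Let $a,b\ge1$, so that $f_a$ and $f_b$ are strictly increasing on $[0,1]$. At a jump of a standing front we have $u_1>u_2$ and $v_1<v_2$. The first equation in \eqref{jump} then gives $u_1v_1<u_2v_2$, and the second gives $u_1v_1>u_2v_2$. So there are no jumps, and $k_-=k_+$. The converse follows from (i).

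(i) Let $a<1$, and suppose that a standing front is continuous. Choose $x_1<x_2$ at which $u$ takes the values $u_1=\alpha/2$ and $u_2=\alpha/4$, and put $v_j=v(x_j)$. Since $J_1*u$ decreases and $J_2*v$ increases, \eqref{stand} gives
\begin{gather*}
k(u_1v_1-u_2v_2)\ge f_a(u_2)-f_a(u_1)=\alpha^2/16,\\
h(u_1v_1-u_2v_2)\le f_b(v_2)-f_b(v_1)\le(1+b)v_2 .
\end{gather*}
It also gives $kv_2\le a/u_2+\alpha\le4/\alpha$. Hence $h\le64(1+b)/\alpha^3$. By duality, if $b<1$, a continuous standing front requires $k\le64(1+a)/\beta^3$. By \eqref{cone}, this fails for large $h$. Now apply Theorem \ref{th1}.

(ii) Let $\hat u$ be the midpoint of $1/h$ and $1-a/2$, and let $\hat v$ be slightly smaller than $(1-a/2-\hat u)/k$. The first assumed inequality gives $\hat v(h\hat u-1)>b/2$. Let $\Psi=(\hat u,1-\hat v)$ for $x<0$ and $\Psi=\zero$ for $x\ge0$. For $x<0$ we have $J_i*\Psi_i\ge\Psi_i/2$, and so
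\[
N_0[\Psi]_1\ge\hat u(1-a/2-\hat u-k\hat v)>0,\qquad N_0[\Psi]_2\ge\gamma\big(\hat v(h\hat u-1)-b/2\big)>0 .
\]
Thus $\Psi$ is a $0$-barrier, and $k<k_+$. By duality the second inequality gives $k>k_-$.

(iii) We use moment identities like those of \cite{GL,MXZ}. For a bounded monotone Lipschitz function $f$,
\[
(J_i*f-f)(y)=\int_\R\operatorname{sgn}(z-y)\,\Theta_i(|z-y|)f'(z)\,dz .
\]
By antisymmetry,
\[
\int_{-\infty}^x(J_i*f-f)f'\,dy=\iint_{y<x<z}\Theta_i(z-y)f'(y)f'(z)\,dy\,dz\ge0,
\]
with equality for $x=\infty$. Let $(u,v)$ be a front with $c_*>0$. Multiplying its first equation by $u'$ and integrating gives $k\int u^2v'<1/3$. Put $\varphi=hu-(1-v)$. Multiplying the second equation by $v'$ gives $\int_{-\infty}^x\varphi vv'\ge0$ for all $x$. Therefore
\[
\int_\R\varphi(1-v)v'=\int_0^1\frac1{s^2}\Big(\int_{\{v<s\}}\varphi vv'\Big)ds\ge0 .
\]
As $h^2u^2\ge(1-v)^2+2\varphi(1-v)$, we get $h^2\int u^2v'\ge1/3$. So $c_*>0$ implies $k<h^2$. By duality, $c_*<0$ implies $h<k^2$. \hfill$\Box$

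\medskip
{\bf Proof of Theorem \ref{th4}.} The function $f_b$ is strictly increasing on $[\beta/2,\infty)$, and $z_\kappa$ is the root there of $\kappa f_b(z)=\alpha^2/4$. Thus $z_\kappa$ is nonincreasing in $\kappa$, with limit $\beta$. Also $G_b$ is decreasing on $[\beta/2,\infty)$, and $G_b(\beta)=1-\beta^3>0$. So the left side of \eqref{kappa} increases strictly from $0$ to $\infty$ on the half-line where it is positive. Hence $\mathcal K(a,b)$ is well defined, and
\[
\mathcal K(a,b)^2\ge\frac ab\cdot\frac{1+\alpha^3/4}{1-\beta^3},
\]
with equality if $\alpha=0$. This proves the assertions about $\sqrt{a/b}$.

Consider parameters $(h_n,k_n)$, with $h_n\to\infty$, for which $c_*=0$ and no $0$-barrier exists. By \eqref{cone} we may assume that $k_n/h_n\to\kappa\in(0,\infty)$. Let $(u_n,v_n)$ be standing fronts, with $u_n$ passing the level $1/2$ at $x=0$.

\smallskip
{\bf Step 1.} The limit is segregated.

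Along a subsequence, $(u_n,v_n)\to(u,v)$ pointwise. By \eqref{stand}, $uv\equiv0$ and
\begin{equation}\label{seg}
q:=aJ_1*u-\kappa bJ_2*v=f_a(u)-\kappa f_b(v).
\end{equation}
If $v\equiv0$, then $u(\infty)=0$, and $(u,1)$ contradicts Lemma \ref{l:unst}. So $v\not\equiv0$, and \eqref{seg} gives $u(-\infty)=v(\infty)=1$.

Translate so that $\sup\{u>0\}=0$. The function $q$ is continuous and nonincreasing. It is strictly decreasing near $0$, because $J_1(0)>0$ and $0$ lies in the support of $-du$. Consequently $v>0$ on $(0,\infty)$, for otherwise $q$ would vanish on an interval $(0,\epsilon)$.

Since $f_a$ decreases on $(0,\alpha/2)$, the strict decrease of $q$ also gives $u\ge\alpha/2$ on $(-\infty,0)$. Likewise $v\ge\beta/2$ on $(0,\infty)$. By \eqref{seg}, $u$ and $v$ are then continuous except possibly at $0$. With $u^0=u(0-)$ and $v^0=v(0+)$,
\begin{equation}\label{match}
q(0)=f_a(u^0)=-\kappa f_b(v^0).
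\end{equation}

{\bf Step 2.} Two identities.

The probability measures $m_1=-du$ and $m_2=dv$ are supported in $(-\infty,0]$ and $[0,\infty)$ respectively, and both supports contain $0$. Put
\[
B_i:=\iint\Theta_i(y-x)\,m_1(dx)\,m_2(dy)>0 .
\]
Since the kernels are even,
\[
\int J_1*u\,dm_1=\int J_2*v\,dm_2=\tfrac12,\qquad\int J_1*u\,dm_2=B_1,\qquad\int J_2*v\,dm_1=B_2 .
\]
Integrating $q$ against $m_1$, including its atom at $0$, gives
\[
\frac a2-\kappa bB_2=\int_{u^0}^1f_a(s)\,ds+u^0f_a(u^0)=\frac a2-\frac{G_a(u^0)}6 .
\]
Integrating against $m_2$ gives in the same way $6aB_1=\kappa G_b(v^0)$. Therefore
\begin{equation}\label{balance}
b\,\kappa^2G_b(v^0)=a\,G_a(u^0)\,B_1/B_2 .
\end{equation}

{\bf Step 3.} We show that $u^0=\alpha/2$.

Otherwise choose $\hat u\in(\alpha/2,u^0)$, and then $x_0>0$ so small that $q(x_0)>f_a(\hat u)$. There is $y>bJ_2*v(x_0)$ with $aJ_1*u(x_0)>f_a(\hat u)+\kappa y$. Note that $u_n(x_0)\to0$ and $v_n(x_0)\to v(x_0)>0$. So for large $n$, Lemma \ref{l:frozen} applies to $(u_n,v_n)$ with $\hat v=y/(h_n\hat u)$. This produces a $0$-barrier, contrary to our assumption.

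\smallskip
{\bf Step 4.} Conclusion.

Now $G_a(u^0)=1+\alpha^3/4$, and \eqref{match} gives $v^0=z_\kappa$. By \eqref{balance}, $\kappa\ge\mathcal K(a,b)$ if $\Theta_1\ge\Theta_2$ on $(0,\infty)$, and $\kappa\le\mathcal K(a,b)$ if $\Theta_1\le\Theta_2$ there.

At $k=k_+$ there is no $0$-barrier, so this proves the assertions about $k_+$. At $k=k_-$ the dual system has no $0$-barrier, and $k_-\to\infty$ as $h\to\infty$ by \eqref{cone}. Applying the result to the dual system proves the assertions about $k_-$. \hfill$\Box$

\section{Proof of Theorem \ref{th5} and Corollary \ref{cor}}

By Theorem \ref{th2}, a takeover requires $c_*>0$. We first record some properties of a semi-wave $W$ with speed $c$. For $x<0$,
\[
W_1(x)=\frac1c\int_0^{-x}e^{-\Lambda s/c}H[W]_1(x+s)\,ds .
\]
Since $H[W]_1>0$ just to the right of $\sup\{W_1>0\}$, this supremum is $0$. It follows that $W_1'(x)\le-c^{-1}e^{\Lambda x/c}H[W]_1(0)<0$ for $x<0$. The proof of \eqref{slope} applies to $W_2$. So \eqref{slope} holds for $W_2$ on $[-M,M]$, and for $W_1$ on $[-M,0]$.

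\begin{lemma}\label{l:semi}
Suppose that $c_*>0$. For $0<c<c_*$ there is a unique semi-wave $W^c$, and for $c\ge c_*$ there is none. The function $W^c(x)$ is nonincreasing and continuous in $c$, and $W_1^c(x)\to0$ as $c\uparrow c_*$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Existence.

Let $0<c<c_*$, and let $\Psi$ be a $c$-barrier vanishing on $[0,\infty)$. Define $\hat T$ like $T_c$, but with $H[W]_1$ replaced by $0$ on $[0,\infty)$. Then $\hat T$ preserves the order and monotonicity, and $\hat T\Psi\ge\Psi$.

Let $\overline W_1$ be the indicator function of $(-\infty,0)$, and let $\overline W_2(x)=1-\rho(-x)/2$. By \eqref{ramp}, $J_2*\rho\ge(1-2\epsilon_L)\rho$. So $N_c[\overline W]_2\le0$ for large $L$, and $\hat T\overline W\le\overline W$. The iterates $\hat T^n\overline W$ decrease to a solution $W\ge\Psi$ of the semi-wave equations, with $W(\infty)=\zero$. Its limit at $-\infty$ is $\one$ or $E_*$, and the dual of Lemma \ref{l:unst} excludes $E_*$.

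\smallskip
{\bf Step 2.} Let $W$ be a semi-wave with speed $c$, and let $\tilde W$ be a semi-wave or a front with speed $\tilde c\in(0,c]$. We show that $\tilde W$ is a semi-wave and $W\le\tilde W$.

Put $s_0=0$ if $\tilde W$ is a semi-wave, and $s_0=-\infty$ otherwise. For small $\delta>0$ let
\[
s_\delta:=\inf\{s>s_0:\ (W-\delta p)(\cdot+s')\le\tilde W\text{ for all }s'\ge s\}.
\]
This number is finite, and does not decrease as $\delta\downarrow0$. If it always equals $s_0$, we are done. Otherwise, for all small $\delta$ there is a contact
\[
(W-\delta p)_i(x_\delta+s_\delta)=\tilde W_i(x_\delta).
\]
If $i=1$, then $x_\delta+s_\delta<0$. So both profiles satisfy their $i$th equation at the contact, and
\[
N_c[W-\delta p]_i(x_\delta+s_\delta)\le N_c[\tilde W]_i(x_\delta)=(c-\tilde c)\tilde W_i'(x_\delta)\le0 .
\]
By Lemma \ref{l:pert}, $|x_\delta+s_\delta|\le M$. Thus $\tilde W_i(x_\delta)\le W_i(-M)<1$, and $x_\delta$, $s_\delta$ are bounded. Letting $\delta\to0$, we find $s_*>s_0$ such that $D:=\tilde W-W(\cdot+s_*)\ge\zero$ and $D_i(x_*)=0$ for some $i$ and $x_*$. If $i=1$, then $x_*\le-s_*$, so $\tilde W_1(x_*)>0$ and in fact $x_*+s_*<0$.

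At such a zero of $D_i$ we have $D_i'=0$. Subtracting the equations shows that $J_i*D_i$ and the other component of $D$ both vanish there. So the zero set of $D_2$ is nonempty, open and closed, and therefore $D\equiv\zero$. This is impossible, because $\tilde W_1(-s_*)>0=W_1(0)$.

\smallskip
{\bf Step 3.} Dependence on $c$.

Step 2 gives uniqueness, monotonicity in $c$, and nonexistence for $c\ge c_*$. Let $c_n\to c\in(0,c_*]$ monotonically. Then $W^{c_n}$ converges to a solution $W$ of the semi-wave equations, with $W(\infty)=\zero$. As in Step 1, $W$ is a semi-wave unless $W_1\equiv0$. If $c<c_*$, monotonicity in $c$ excludes the latter, so $W=W^c$. If $c=c_*$, necessarily $W_1\equiv0$.
\end{proof}

Put $I(c):=\int_{-\infty}^0W_1^c(x)\Theta_1(-x)\,dx$. If $J_1$ has a finite first moment, then $I$ is positive, continuous and nonincreasing, and $I(c)\to0$ as $c\uparrow c_*$. So \eqref{cmu} has a unique root. If the moment is infinite, then $I\equiv\infty$. In both cases $\mu I(c)>c$ for $0<c<c_\mu$.

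\medskip
{\bf Proof of Theorem \ref{th5}.}

{\bf Step 1.} The lower bound.

Let $0<c<c'<c_\mu$. Wherever the semi-wave equations hold, $N_c[W^{c'}]=(c-c')(W^{c'})'$. By the slope bounds and Lemma \ref{l:pert}, $\Psi=(W^{c'}-\delta p)^+$ is a $c$-barrier for small $\delta$. It satisfies \eqref{flux} for small $\delta$, since $\mu I(c')>c$. Lemma \ref{l:lower} shows that $U\to\one$ uniformly for $|x|\le(c_\mu-\epsilon)t$. In particular $\liminf h(t)/t\ge c_\mu$.

\smallskip
{\bf Step 2.} The upper bound.

Let $c>c_\mu$. Take $W=W^{c_\mu}$ if the first moment is finite, and let $W$ be a front otherwise. For small $\delta$, choose $t_0$ and $L>h(t_0)$ as in \eqref{start}, and set
\[
\ell(t)=L+c(t-t_0),\qquad\overline U(t,x)=(W+\delta p)(x-\ell(t)).
\]
By the slope bounds and Lemma \ref{l:pert}, $\overline U_t\ge N_0[\overline U]$. In the semi-wave case, the first component of this inequality is claimed only for $x<\ell(t)$.

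In the front case, Lemma \ref{A1} gives $U\le\overline U$ for $t\ge t_0$. In the semi-wave case, it gives this as long as $h(t)<\ell(t)$. At a first time with $h(t)=\ell(t)$ we would have
\[
c\le h'(t)\le\mu\int_{-\infty}^0(W_1+\delta p_1)(x)\Theta_1(-x)\,dx\le c_\mu+C\delta,
\]
which is false for small $\delta$. So $h(t)<\ell(t)$ and $U\le\overline U$ for all $t\ge t_0$. Let $\delta\to0$ and $c\downarrow c_\mu$, and reflect in $x$. With \eqref{logistic}, this proves the assertions on the densities, and (i).

\smallskip
{\bf Step 3.} Proof of (ii).

Let $0<c_1<c_*<y<s$. At times when $h(t)\le yt$, Step 1 gives
\[
h'(t)\ge\mu(1-o(1))\int_{(y-c_1)t}^{(y+c_1)t}\Theta_1\,dx\ \longrightarrow\ \mu\lambda\ln\frac{y+c_1}{y-c_1}.
\]
The limit exceeds $y$ if $c_1$ is close to $c_*$. So $h(t)>yt$ for all large $t$. Together with Step 1, this gives $\liminf h(t)/t\ge s$.

Now let $\lambda<\infty$, $y>s$ and $c_*<c_2<y$. Then $\Omega(R)=O(1/R)$. Lemma \ref{l:mass}, with $r(t)=(c_*+c_2)t/2+C$, shows that $\int_{|x|\ge c_2t}u\,dx$ is bounded. Also $u\to0$ uniformly for $|x|\ge c_2t$. For each $R>0$, the contribution of this region to $h'(t)$ is therefore at most $o(1)R+C\Theta_1(R)$. Hence it tends to $0$. At times when $h(t)\ge yt$ we obtain
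\[
h'(t)\le\mu\lambda\ln\frac{y+c_2}{y-c_2}+o(1).
\]
The first term is less than $y$ if $c_2$ is close to $c_*$. So $h(t)<yt$ for all large $t$.

\smallskip
{\bf Step 4.} The algebraic rates.

Here $\Theta_1(R)\asymp\Omega(R)\asymp R^{1-\nu}$. Lemma \ref{l:mass} applies with $r(t)\asymp t$ for a takeover, and with $r$ constant for a stalemate. In both cases $h(t)/r(t)\to\infty$, by (ii) and Theorem \ref{th2} respectively. Moreover $\int_0^{h(t)}u\,dx\ge r(t)/C$ for large $t$. Since $h'(t)\ge\mu\Theta_1(h(t))\int_0^{h(t)}u\,dx$, we obtain
\[
h'(t)\asymp r(t)\,h(t)^{1-\nu}.
\]
Integration gives both rates. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{cor}.} Lemmas \ref{A1} and \ref{A2} hold in $\R^N$ with the same proofs. Let $y$ be distributed according to the $i$th radial kernel. As $|x|\to\infty$, the law of $|x+y|-|x|$ tends to $J_i(s)\,ds$ in total variation. For continuous compactly supported densities this follows by a change of variables, and in general by approximation in $L^1$.

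Hence, for any $c$-barrier with $c\ge0$, the function $\Psi(|x|-ct-L)-(0,\epsilon_0)$ is a lower solution for large $L$. For $|x|\ge L/2$ this uses the above limit, and for $|x|\le L/2$ the existence of $\Psi(-\infty)$. The lower bounds now follow as in Lemma \ref{l:lower}, without any need for \eqref{flux}.

For a unit vector $e$, put $\hat U(t,s):=\sup_{x\cdot e=s}U(t,x)$. Taking suprema in Duhamel's formula between any two times shows that $\hat U$ satisfies \eqref{duhamel} and $\hat U_t\le N_0[\hat U]$, with the kernels $J_1,J_2$. Apart from \eqref{logistic} and the assumptions on the data, nothing else was used to prove \eqref{start}, \eqref{trap}, the uniform decay in Step 4 of Section 3, or the comparison with a front in Step 2 above. Applying these results in finitely many directions $e$ gives the upper bounds. \hfill$\Box$

\section{Appendix: two comparison lemmas}

These lemmas are standard in nature. We include proofs because our upper and lower solutions may be discontinuous.

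\begin{lemma}\label{A1}
Let $\underline U,\overline U$ be bounded on $[t_0,T]\times\R$, one of them with values in $\mathcal P$. For each $x$, let $\underline U(\cdot,x)$ be Lipschitz, and let $\overline U(\cdot,x)$ be the sum of a Lipschitz function and a nondecreasing function. Suppose that for each $i$ and $x$,
\[
\partial_t\underline U_i-N_0[\underline U]_i\le\partial_t\overline U_i-N_0[\overline U]_i\quad\text{for almost every $t$ with }\underline U_i(t,x)>\overline U_i(t,x).
\]
If $\underline U\le\overline U$ at $t=t_0$, then $\underline U\le\overline U$ on $[t_0,T]\times\R$.
\end{lemma}

\begin{proof}
Let $D=(\underline U-\overline U)^+$. Write $F_i(\underline U)-F_i(\overline U)$ by changing one variable at a time. This can be done so that the off-diagonal coefficient, $kW_1$ or $\gamma h(1-W_2)$, is evaluated at the function with values in $\mathcal P$, and is thus nonnegative. The singular part of the time derivative of $\underline U_i-\overline U_i$ is nonpositive. Integrating from the last time at which $D_i(\cdot,x)$ vanishes gives
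\begin{equation}\label{gron}
D_i(t,x)\le C\int_{t_0}^t(D_1+D_2+J_i*D_i)(s,x)\,ds .
\end{equation}
By Gronwall's inequality, $D\equiv\zero$.
\end{proof}

\begin{lemma}\label{A2}
Given $T,B,\epsilon>0$, there is $L>0$ with the following property. Let $U(t,x)$ and $Z(t)$ take values in $\mathcal P$ and be bounded by $B$ for $0\le t\le T$, with $U$ Lipschitz in $t$ and $Z'=F(Z)$. If $U_t\ge N_0[U]$ and $U(0,x)\ge Z(0)$ for $|x|\le L$, then $U(T,0)\ge Z(T)-\epsilon\one$. If both hypotheses are reversed, then $U(T,0)\le Z(T)+\epsilon\one$.
\end{lemma}

\begin{proof}
The function $D=(Z-U)^+$ satisfies \eqref{gron} for $|x|\le L$. The weight $\varphi(x)=\epsilon_L+\min\{1,|x|/L\}$ satisfies $J_i*\varphi\le2\varphi$. So the supremum $m(t)$ of $D_i(s,x)/\varphi(x)$ over $i$, $x$ and $s\le t$ obeys $m(t)\le2B+C\int_0^tm\,ds$. Hence $D_i(T,0)\le2Be^{CT}\epsilon_L$, which is less than $\epsilon$ for large $L$. The reversed case is identical.
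\end{proof}

\end{document}
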